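\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The Dirichlet problem for a restricted nonlinear mean value property with a negative coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The combination of the midrange and the mean over balls that is associated to the $p$-laplacian is not monotone when $p<2$. We prove that its Dirichlet problem is nevertheless uniquely solvable, and obeys the comparison principle, for an interval of exponents below $2$. The solutions converge to the $p$-harmonic one as the radii shrink. For slowly varying radii in $\R^d$ the interval contains $[2-c/\log^2 d,\,2)$, with $c$ an absolute constant. On the other hand, for each $1<p<2$ uniqueness fails in a ball for some continuous radius comparable to the distance to the boundary.

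\emph{Key words:} mean value property, $p$-harmonious, Dirichlet problem, Harnack inequality. MSC2020: 31C05, 31C45, 35B50, 35J92.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain and put $\delta(x)=\dist(x,\partial\Omega)$. An \textbf{admissible radius function} is a function $r$ on $\Omega$ with $0<r\le\delta$. It determines the balls $B_x=B(x,r(x))$ and the operators
\begin{equation}\label{ops}
Su(x)=\frac12\Big(\sup_{B_x}u+\inf_{B_x}u\Big),\quad
Mu(x)=\fint_{B_x}u\,dy,\quad
T_\alpha=\alpha S+(1-\alpha)M .
\end{equation}
Given $f\in C(\partial\Omega)$, we look for $u\in C(\overline\Omega)$ such that
\begin{equation}\label{DP}
\begin{cases}
T_\alpha u=u&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega.
\end{cases}
\end{equation}

The parameter $\alpha$ is tied to the $p$-laplacian $\Delta_p$ by $\alpha=(p-2)/(p+d)$. Indeed, for $\varphi\in C^2$ Taylor's formula gives
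\begin{equation}\label{taylor}
T_\alpha\varphi-\varphi=\frac{r^2}{2(p+d)}\,|\nabla\varphi|^{2-p}\Delta_p\varphi+o(r^2),
\end{equation}
locally uniformly where $\nabla\varphi\ne0$ (see \cite{MPR1}). Thus $2\le p<\infty$ corresponds to $0\le\alpha<1$, and $1<p<2$ to $-\frac1{d+1}<\alpha<0$.

For $\alpha=0$ the solutions of \eqref{DP} are harmonic, by a theorem of Kellogg \cite{K}. The case $\alpha=1$ goes back to Le Gruyer and Archer \cite{LGA}, and the case of a constant radius and $0\le\alpha<1$ is treated in \cite{MPR2,LPS}. Arroyo and Llorente \cite[Theorem 1]{AL1} proved that \eqref{DP} has a unique solution if $0\le\alpha<1$, $\Omega$ is strictly convex, $r$ is $1$-Lipschitz and $\lambda\delta^\beta\le r\le\epsilon\delta$, under certain restrictions on $\lambda,\beta,\epsilon$. In \cite{AL3} they extended this to continuous radii and to domains with a uniform exterior cone, and proved convergence to $p$-harmonic functions, again for $p\ge2$.

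These results use that $T_\alpha$ preserves order and is nonexpansive. Both properties are lost when $\alpha<0$: if $u\ge0$ is a narrow bump inside $B_x$, then $T_\alpha u(x)<0$. For this reason the range $1<p<2$ has been approached through other operators, which are monotone (\cite{PS,H,L,CIMW}). For $T_\alpha$ itself, \cite{AL2} gives a priori regularity estimates that allow $\alpha<0$, but we know of no earlier existence or uniqueness theorem.

Our purpose is to carry the existence and uniqueness theorem of \cite{AL1,AL3} to negative $\alpha$. We need two definitions. For $K>1$, an admissible radius function is \textbf{$K$-regular} if
\begin{equation}\label{reg}
K^{-1}r(x)\le r(y)\le K\,r(x)\qquad\text{for }x\in\Omega,\ y\in B_x .
\end{equation}
For $s>d-2$, the complement of $\Omega$ is \textbf{$s$-thick} if for each $\xi\in\partial\Omega$ there is a finite Borel measure $\nu$ on $\R^d\setminus\Omega$ such that
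\begin{equation}\label{thick}
\nu(B(x,t))\le t^s\quad(x\in\Omega,\ t>0),\qquad \int\frac{d\nu(z)}{|\xi-z|^{s}}=\infty .
\end{equation}

\begin{thm}\label{T1}
Let $d\ge2$, $K>1$ and $s>d-2$. There is $\alpha_0=\alpha_0(d,K,s)\in(-\frac1{d+1},0)$ with the following property. Suppose that $\alpha_0\le\alpha<0$, that $\Omega\subset\R^d$ is a bounded domain with $s$-thick complement and that $r$ is a continuous $K$-regular radius function. Then:
\begin{enumerate}
\item[(a)] For each $f\in C(\partial\Omega)$, problem \eqref{DP} has a unique solution $u_f\in C(\overline\Omega)$.
\item[(b)] If $f_1\le f_2$, then $u_{f_1}\le u_{f_2}$.
\item[(c)] If $u_0\in C(\overline\Omega)$ extends $f$ and $0<\theta\le3|\alpha|$, the equation $(1+\theta)u=T_\alpha u+\theta u_0$ has a unique bounded continuous solution in $\Omega$. It tends uniformly to $u_f$ as $\theta\to0$.
\item[(d)] If $r_n$ are continuous $K$-regular radius functions with $\sup r_n\to0$, the corresponding solutions of \eqref{DP} converge uniformly in $\overline\Omega$ to the $p$-harmonic function with boundary values $f$, where $\alpha=(p-2)/(p+d)$.
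\end{enumerate}
\end{thm}

\begin{remark}
An admissible $L$-Lipschitz radius with $L<1$ is $(1-L)^{-1}$-regular, however fast it decays at the boundary. Any radius with $\lambda\delta^\beta\le r\le\min\{\lambda'\delta^\beta,\epsilon\delta\}$, where $\beta\ge1$ and $\epsilon<1$, is $K$-regular with $K=(\lambda'/\lambda)(1-\epsilon)^{-\beta}$. Convex domains, and all domains with an exterior cone at each boundary point, have $s$-thick complement for every $s$. Simply connected planar domains have $1$-thick complement. See Section 3.
\end{remark}

When $K$ is close to $1$ we reach the size $1/(d+1)$ of the full interval, up to a logarithmic factor.

\begin{thm}\label{T2}
There are an absolute constant $c>0$ and constants $K_d>1$ such that Theorem \ref{T1} holds for $K=K_d$ and $s=2d$ with
$$\alpha_0=-\frac{c}{d\log^2d}.$$
In particular, its conclusions hold for $2-c/\log^2d\le p<2$ if $\Omega$ has an exterior cone at each boundary point and the radius functions are $(1-K_d^{-1})$-Lipschitz.
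\end{thm}

One would like to allow all $p>1$ and all continuous radii comparable to $\delta$. This is impossible, for every single $p\in(1,2)$. In particular $\alpha_0$ must tend to $0$ as $K\to\infty$, even for the radii $\epsilon\delta$.

\begin{thm}\label{T3}
Let $\Omega$ be the unit ball. Problem \eqref{DP} with $f=0$ has a nonzero solution in each of the following situations:
\begin{enumerate}
\item[(a)] $-\frac1{d+1}<\alpha<0$, and $r$ is a suitable continuous radius function with $\lambda\delta\le r\le\epsilon\delta$ for some $0<\lambda<\epsilon<1$.
\item[(b)] $-\frac1{20(d+2)}<\alpha<0$, and $r=\epsilon\delta$ with $\epsilon<1$ close enough to $1$.
\end{enumerate}
\end{thm}

Two questions are not settled here. We do not know whether every $p>1$ is allowed once $K$ is close enough to $1$. Nor do we prove, for $\alpha<0$, the convergence of the explicit iterations used in \cite{AL1,AL3}. Part (c), which uses the approximants of Browder \cite{B}, takes its place.

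The main step is Proposition \ref{key}. A positive function that satisfies a Harnack inequality on the balls $B_x$ sees the term $\alpha(S-M)$ as a small potential, and this gives back the Harnack inequality with a better constant. We apply this to $w+t$ and lower $t$ from $+\infty$ to $0$. The result is a strong minimum principle for bounded functions, which replaces monotonicity in the rest of the paper. It accepts only right-hand sides that vary moderately on each $B_x$, and in Section 3 we build barriers of that kind. Section 4 proves Theorems \ref{T1} and \ref{T2}, and Section 5 proves Theorem \ref{T3}.

\section{Interior estimates and the minimum principle}

In this section $r$ is $K$-regular, but need not be continuous. We write
$$w^*(x)=\sup_{B_x}w,\qquad w_*(x)=\inf_{B_x}w .$$

\begin{lem}\label{inside}
We have $r\le(1-K^{-1})\delta$. In particular $\overline{B_x}\subset\Omega$.
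\end{lem}

\begin{proof}
Let $\epsilon=\sup r/\delta$. Moving $y\in B_x$ along the segment from $x$ to a nearest boundary point, we get $r(x)/K\le\epsilon(\delta(x)-r(x))$. Hence $\epsilon\le\epsilon/(\epsilon+K^{-1})$.
\end{proof}

\begin{lem}\label{harnack}
Let $w>0$ be continuous in $\Omega$ with $A^{-1}Mw\le w\le A\,Mw$. Then $w^*\le H_0w_*$, where $H_0=H_0(d,K,A)$.
\end{lem}

\begin{proof}
Here $C$ denotes constants depending on $d,K,A$. Fix $x\in\Omega$ and $y\in B_x$, and put $D=B_x\cup B_y$ and $\rho=r(x)/K^2$. On $D$ we have $\rho\le r\le K^4\rho$, so
\begin{equation}\label{h1}
\int_{B(\zeta,\rho)}w\le C\rho^dw(\zeta)\qquad(\zeta\in D).
\end{equation}
Let $I(z)=\int_{B(z,\rho/2)}w$. Suppose that $z,z'\in D$ and $|z-z'|\le\rho/4$. The set $D\cap B(z,\rho/4)$ contains a ball of radius $\rho/8$, and $B(z',\rho/2)\subset B(\zeta,\rho)$ for each of its points $\zeta$. Integrating \eqref{h1} over this set gives $I(z')\le CI(z)$.

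Any two points of $D$ are joined in $D$ by a chain of such steps, whose number is bounded in terms of $K$. So $\sup_DI\le C\inf_DI$. Since $D$ is covered by $C$ balls of radius $\rho/2$ centered in $D$,
$$\max\{w(x),w(y)\}\le C\rho^{-d}\int_Dw\le C\rho^{-d}\inf_DI\le C\min\{w(x),w(y)\},$$
where the last step is \eqref{h1}.
\end{proof}

The next two lemmas are needed only for Theorem \ref{T2}. We first recall a consequence of Green's formula, which will also be used in Section 3. There is a radial probability density $k$, supported in the closed unit ball, such that for $\psi\in C^2$
\begin{equation}\label{green}
\fint_{B(x,\rho)}\psi-\psi(x)=\frac{\rho^2}{2(d+2)}\int k(y)\,\Delta\psi(x+\rho y)\,dy .
\end{equation}
Let $m$ be the uniform probability density on the unit ball.

\begin{lem}\label{flat}
There is an absolute constant $c_1>0$ such that $\eta=c_1/(d\log^2d)$ is at most $1/100$ and the following holds. Let $w>0$ be continuous in $\R^d$, with $|m*w-w|\le\eta w$ and $w(y)\le2w(x)$ for $|x-y|\le1$. Then $w(y)\le\frac{11}{10}w(x)$ for $|x-y|\le1$.
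\end{lem}

\begin{proof}
In this proof $C$ denotes absolute constants. The hypotheses are preserved by mollification. So we may assume that $w$ is smooth and that $w$ and its derivatives grow at most exponentially.

Put $W=k*w$. Then $w/2\le W\le2w$, and \eqref{green} gives
$$|\Delta W|\le\kappa^2W,\qquad \kappa^2=4(d+2)\eta\le\frac{8c_1}{\log^2d}.$$
Let $W_t=e^{t\Delta}W$ and $\phi_t=\log W_t$. Then $|\partial_t\phi_t|=|\Delta W_t|/W_t\le\kappa^2$. The function $\phi_t(x)+|x|^2/(4t)$ is the logarithm of the Laplace transform of a positive measure, so it is convex. Thus $D^2\phi_t\ge-I/(2t)$, which yields an estimate of Li--Yau type (cf.\ \cite{LY}):
\begin{equation}\label{liyau}
|\nabla\phi_t|^2=\frac{\Delta W_t}{W_t}-\Delta\phi_t\le\kappa^2+\frac d{2t}.
\end{equation}
Let $\Lambda(t)=\sup|\nabla\phi_t|$. For each unit vector $e$,
$$\kappa t\,e\cdot\nabla\phi_t(x)-\frac{\kappa^2t}4\le\phi_t(x+\kappa te)-\phi_t(x)\le\kappa t\,\Lambda(2t)+2\kappa^2t .$$
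Therefore $\Lambda(t)\le\Lambda(2t)+3\kappa$. Use this $j=\lceil\log_2d\rceil$ times, starting from $t_0=\kappa^{-2}$, and then use \eqref{liyau}. We get
$$\Lambda(t_0)\le\Lambda:=(3j+2)\kappa\le C\sqrt{c_1}.$$
The function $V=W_{t_0}$ satisfies $w/6\le V\le6w$ and $\Delta(V^2)\le4\Lambda^2V^2$. By \eqref{green},
$$m*V^2\le\Big(1+\frac{2\Lambda^2e^{2\Lambda}}{d+2}\Big)V^2 .$$

Let $N$ be a large integer, let $n=N(d+2)$, and let $m_n$ be the $n$-fold convolution of $m$. Note that $n\eta=N\kappa^2/4$. If $c_1$ is small in terms of $N$ only, iteration gives
\begin{equation}\label{moments}
m_n*w^2\le Cw^2,\qquad |m_n*w-w|\le\frac{w}{100}.
\end{equation}
The density $m_n$ is radial and nonincreasing. Hence, for $|h|\le1$,
$$\|m_n(\cdot-h)-m_n\|_{1}=2\,\mathbb P\big(|Z|\le|h|/2\big),$$
where $Z$ is the first coordinate of a random vector with density $m_n$. The variable $Z$ is a sum of $n$ independent, identically distributed, centered variables with variance $1/(d+2)$ and fourth moment at most $3/(d+2)^2$. By the Berry--Esseen theorem the last probability is at most $CN^{-1/2}$. For $|x-y|\le1$, the Cauchy--Schwarz inequality now gives
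\begin{align*}
|m_n*w(x)-m_n*w(y)|&\le CN^{-1/4}\big(m_n*w^2(x)+m_n*w^2(y)\big)^{1/2}\\
&\le CN^{-1/4}w(x).
\end{align*}
Fix $N$ so that the last coefficient is at most $1/20$, and then fix $c_1$. The lemma follows from \eqref{moments}.
\end{proof}

\begin{lem}\label{slow}
There is $K_d'>1$ such that the following holds if $K\le K_d'$. If $w>0$ is continuous in $\Omega$, $w^*\le2w_*$ and $|Mw-w|\le\eta w$, then $w^*\le\frac32w_*$.
\end{lem}

\begin{proof}
Suppose not. After translating and scaling, there are domains $\Omega_j$, $K_j$-regular radii $r_j$ with $K_j\to1$, functions $w_j$ satisfying the hypotheses and points $y_j\in B(0,1)$ such that
$$r_j(0)=w_j(0)=1,\qquad w_j(y_j)\notin[5/6,\,6/5].$$
Apply \eqref{reg} along chains with steps of length $1/2$. It shows that each ball is eventually contained in $\Omega_j$ and that $r_j\to1$ locally uniformly. So, on each ball and for large $j$, we have $w_j(y)\le2w_j(x)$ whenever $|x-y|\le1$. Hence the $w_j$ are locally uniformly bounded above and below, and
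\begin{equation}\label{approx}
|m*w_j-w_j|\le\eta w_j+o(1)\qquad\text{locally uniformly.}
\end{equation}
A subsequence converges weak-$*$ in $L^\infty_{loc}$ to some $w$. Then $m*w_j\to v=m*w$ locally uniformly. The hypotheses of Lemma \ref{flat} are linear inequalities. They hold almost everywhere for $w$, and therefore everywhere for $v$. That lemma and \eqref{approx} bound both $w_j(y_j)$ and $1/w_j(y_j)$ by $\frac{11}{10}\frac{1+\eta}{1-\eta}+o(1)$. This is less than $6/5$ for large $j$, a contradiction.
\end{proof}

Call a function $g\ge0$ on $\Omega$ \emph{$G$-moderate} if $g(x)\le Gg(y)$ whenever $y\in B_x$. For a given $G\ge1$, these functions form a convex cone that contains the nonnegative constants.

\begin{prop}\label{key}
Let $G\ge1$, and assume one of the following:
\begin{enumerate}
\item[(i)] $H=H_0(d,K,5G)+1$ and $\tau=1/(2H)$;
\item[(ii)] $H=2$, $\tau=\eta/11$, $G\le1+\tau$ and $K\le K_d'$.
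\end{enumerate}
Let $w\ge0$ be bounded and continuous in $\Omega$, let $g$ be $G$-moderate, and suppose that
\begin{equation}\label{ineq}
g-\tau w^*\le w-Mw\le3g+\tau w^*\qquad\text{in }\Omega .
\end{equation}
Then $w^*\le Hw_*$ and $g\le w$ in $\Omega$.
\end{prop}

\begin{proof}
For $t>0$ the function $v=w+t$ also satisfies \eqref{ineq}. Put
$$Q(t)=\sup_\Omega\frac{w^*+t}{w_*+t}.$$
Since $w$ is bounded, $Q$ is continuous on $(0,\infty)$ and tends to $1$ at infinity.

\textbf{Claim}: if $Q(t)\le H$, then $Q(t)<H$ and $g\le v$.

The claim shows that $Q$ never takes the value $H$. So $Q<H$ everywhere, and the proposition follows by letting $t\to0$.

We prove the claim in case (i). Here $\tau v^*\le v_*/2\le Mv/2$, so
$$g+\tfrac12Mv\le v\le3g+\tfrac32Mv .$$
In particular $g\le v$, and since $g$ is moderate, $g\le Gv_*\le G\,Mv$. Thus $Mv/2\le v\le5G\,Mv$, and Lemma \ref{harnack} gives $Q(t)\le H-1$.

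In case (ii) we have $v\ge g+(1-2\tau)Mv$, so $\mu=\sup g/v\le1$. If $\mu>0$, then $Mv\ge g/(\mu G)$, and therefore
$$\mu\Big(1+\frac{1-2\tau}{\mu G}\Big)\le1 .$$
Hence $\mu\le3\tau$. Now \eqref{ineq} gives $|v-Mv|\le11\tau v=\eta v$, and Lemma \ref{slow} gives $Q(t)\le3/2$.
\end{proof}

\section{Barriers at the boundary}

We first check the examples of thick complements given in the introduction. Suppose that there are $\kappa>0$ and points $z_j\to\xi$ such that $R_j=|z_j-\xi|>0$ and $B(z_j,\kappa R_j)\cap\Omega=\emptyset$. This holds if there is an exterior cone at $\xi$. We may assume that $R_{j+1}\le R_j/2$. A ball $B(x,t)$ with $x\in\Omega$ contains $z_j$ only if $\kappa R_j<t$. So a small multiple of the measure with mass $R_j^s$ at each $z_j$ satisfies \eqref{thick}.

If $\Omega\subset\R^2$ is simply connected, each circle $|z-\xi|=t$ meets the complement. Let $z(t)$ be the point of the intersection for which $\arg(z-\xi)\in[0,2\pi)$ is least. The image of $dt/2$ on $(0,1)$ under $z(\cdot)$ satisfies \eqref{thick} with $s=1$.

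For a continuous function $\psi$ put
$$D\psi(x)=\frac12\sup_{|h|\le r(x)}|\psi(x+h)+\psi(x-h)-2\psi(x)| .$$
Reflecting through $x$ a maximum point and a minimum point of $\psi$ in $\overline{B_x}$, as in \cite[Proposition 3.1]{AL1}, we see that
\begin{equation}\label{SD}
|S\psi-\psi|\le D\psi .
\end{equation}
From now on we use the constants
\begin{equation}\label{consts}
\Gamma=K^{s+2}e^{s(s+1)(K-1)},\quad G=(K\Gamma)^3,\quad C_1=2(d+2)K\Gamma^2\frac{s+1}{s+2-d}.
\end{equation}
Note that $G\to1$ as $K\to1$.

\begin{lem}\label{phi}
Let $\Omega$ have $s$-thick complement, and let $\xi\in\partial\Omega$ and $K>1$. There are a smooth function $\Phi:\Omega\to(0,1]$ with $\Phi(x)\to0$ as $x\to\xi$ and a constant $c_2>0$ with the following property. For every $K$-regular radius function, $\Phi$ and $E=\Phi-M\Phi$ are $G$-moderate, and
$$E\ge c_2r^2,\qquad D\Phi\le C_1E .$$
\end{lem}

\begin{proof}
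Take $\nu$ as in \eqref{thick} and put
$$U(x)=\int\frac{d\nu(z)}{|x-z|^s},\qquad V(x)=\int\frac{d\nu(z)}{|x-z|^{s+2}},\qquad b=s(s+2-d).$$
Then $0<b\le s^2$, $\Delta U=bV$ and $\|D^2U\|\le s(s+1)V$. The growth condition on $\nu$ gives
$$\int_{|x-z|\ge t}\frac{d\nu(z)}{|x-z|^{s+1}}\le\frac{s+1}t\qquad(x\in\Omega,\ t>0).$$
It follows that $|\nabla U|\le s(s+1)/\delta$ and that
$$|\nabla U(x)|^2\le2s^2\iint_{|x-z'|\ge|x-z|}\frac{d\nu(z')\,d\nu(z)}{|x-z'|^{s+1}|x-z|^{s+1}}\le2s^2(s+1)V(x).$$
Define
$$\sigma=\frac{(1-K^{-1})\,b}{2s^2(s+1)},\qquad \Phi=e^{-\sigma U},\qquad q=\sigma\Phi V .$$
Note that $\sigma\le1$ and $\sigma s\le1$. By Fatou's lemma $\Phi\to0$ at $\xi$. Since $D^2\Phi=\sigma\Phi(\sigma\nabla U\otimes\nabla U-D^2U)$, we have
$$K^{-1}bq\le-\Delta\Phi\le bq,\qquad\|D^2\Phi\|\le2s(s+1)q .$$

Let $y\in\overline{B_x}$. By Lemma \ref{inside}, $|y-z|/|x-z|\in[K^{-1},K]$ for all $z\notin\Omega$, and $|U(y)-U(x)|\le s(s+1)(K-1)$. So both $\Phi(y)/\Phi(x)$ and $q(y)/q(x)$ lie in $[\Gamma^{-1},\Gamma]$. From \eqref{green} and Taylor's formula we obtain
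$$\frac1{K\Gamma}\,\frac{br^2q}{2(d+2)}\le E\le\Gamma\,\frac{br^2q}{2(d+2)},\qquad D\Phi\le s(s+1)\Gamma r^2q .$$
Hence $\Phi$ and $E$ are $G$-moderate, and $D\Phi\le C_1E$.

It remains to bound $q$ from below. Let $0<t\le1$ and split the integral defining $U$ at $|x-z|=t$. This gives $U\le t^2V+s\log(1/t)+\nu(\R^d)$. With $t=(1+V)^{-1/2}$ we get
$$\Phi V\ge e^{-1-\nu(\R^d)}\,V(1+V)^{-1/2}.$$
This is enough, because $\inf_\Omega V>0$.
\end{proof}

In the rest of the paper we write $a=-\alpha>0$ and $T=T_\alpha=(1+a)M-aS$.

\begin{prop}\label{barrier}
In the setting of Lemma \ref{phi}, let $aC_1\le1/8$ and $F\in C^2(\R^d)$. There is $A>0$, independent of the $K$-regular radius function, such that both functions $\Psi=\pm F+A\Phi$ satisfy
$$\tfrac12AE\le\Psi-T\Psi\le\tfrac32AE\qquad\text{in }\Omega .$$
\end{prop}

\begin{proof}
We have $\Psi-T\Psi=(1+a)(\Psi-M\Psi)+a(S\Psi-\Psi)$. By \eqref{SD} and the subadditivity of $D$,
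$$|\Psi-T\Psi-AE|\le a(1+C_1)AE+C_Fr^2\le\tfrac14AE+C_Fr^2,$$
where $C_F>0$ depends only on the second derivatives of $F$ in $\Omega$. Take $A=4C_F/c_2$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $G$ and $C_1$ be given by \eqref{consts}. We prove (a)--(d) under the assumption
\begin{equation}\label{small}
0<a\le\min\Big\{\frac\tau4,\frac1{8C_1}\Big\},
\end{equation}
where $\tau$ is as in either case of Proposition \ref{key}. Since $C_1\ge2(d+2)$, this forces $a<1/(d+1)$.

Case (i) gives Theorem \ref{T1}. For Theorem \ref{T2} take $s=2d$ and $\tau=\eta/11$, and choose $K_d\in(1,K_d']$ so close to $1$ that $G\le1+\tau$. Then case (ii) applies and $C_1\le8(d+2)$. So the minimum in \eqref{small} is at least $c/(d\log^2d)$.

The operator $T$ is odd and commutes with the addition of constants. Moreover, $Sv-Su$ and $M(v-u)$ both lie between $(v-u)_*$ and $(v-u)^*$. Therefore
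\begin{equation}\label{diff}
|Tv(x)-Tu(x)-M(v-u)(x)|\le a\osc_{B_x}(v-u).
\end{equation}
Uniqueness and part (b) follow from the next proposition. It uses neither the continuity of $r$ nor any condition on $\partial\Omega$.

\begin{prop}\label{comp}
Let $u,v\in C(\overline\Omega)$ satisfy $Tu=u$ and $Tv=v$ in $\Omega$. If $v-u$ attains its minimum in $\Omega$, then it is constant. In particular, $u\le v$ on $\partial\Omega$ implies $u\le v$ in $\Omega$, and $\max_{\overline\Omega}|u-v|=\max_{\partial\Omega}|u-v|$.
\end{prop}

\begin{proof}
By \eqref{diff}, $w=v-u-\min(v-u)$ satisfies \eqref{ineq} with $g=0$. Hence $w^*\le Hw_*$, and the zero set of $w$ is open and closed in $\Omega$.
\end{proof}

We turn to existence. Let $X$ be the Banach space of bounded continuous functions in $\Omega$. Since $r$ is continuous and $\overline{B_x}\subset\Omega$, the operator $T$ maps $X$ into itself. Its Lipschitz constant is at most $1+2a$. Put $L_\theta=(1+\theta)I-T$.

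\begin{lem}\label{resolvent}
Let $0<\theta\le3a$ and $u,v\in X$.
\begin{enumerate}
\item[(i)] If $g\le L_\theta v-L_\theta u\le3g$ for some $G$-moderate $g$, then $u\le v$.
\item[(ii)] $L_\theta$ is a bijection of $X$, and $\|u-v\|_\infty\le\frac2\theta\|L_\theta u-L_\theta v\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $\inf(v-u)=-t<0$, and put $w=v-u+t\ge0$. By \eqref{diff},
$$\big|w-Mw-(L_\theta v-L_\theta u+\theta t)\big|\le(a+\theta)w^*\le\tau w^* .$$
So \eqref{ineq} holds with $g+\theta t$ in place of $g$. Proposition \ref{key} gives $w\ge\theta t$, whereas $\inf w=0$.

(ii) Let $\mu=\|L_\theta u-L_\theta v\|_\infty$. Then $\mu\le L_\theta(v+2\mu/\theta)-L_\theta u\le3\mu$, so $u\le v+2\mu/\theta$ by (i). The estimate follows by symmetry.

The map $L_{3a}$ is onto, because $T/(1+3a)$ is a contraction. Suppose that $L_\theta$ is onto and that $\theta/2<\theta'<\theta$. The equation $L_{\theta'}u=h$ can be written as $u=L_\theta^{-1}(h+(\theta-\theta')u)$, and the right-hand side is a contraction. So $L_{\theta'}$ is onto. Each value in $(0,3a]$ is reached in finitely many such steps.
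\end{proof}

\begin{proof}[Proof of (a) and (c)]
First let $u_0=F$ be a polynomial, and put $u_\theta=L_\theta^{-1}(\theta F)$. Fix $\xi\in\partial\Omega$, and take $\Phi=\Phi_\xi$ and $A=A_\xi$ from Proposition \ref{barrier}. For $\Psi=F+A\Phi$, the function
$$L_\theta\Psi-L_\theta u_\theta=\theta A\Phi+\Psi-T\Psi$$
lies between $g$ and $3g$, where $g=\theta A\Phi+AE/2$ is $G$-moderate. So $u_\theta\le\Psi$ by Lemma \ref{resolvent}. Doing the same for $-F$, we get
\begin{equation}\label{bdry}
|u_\theta-F|\le A_\xi\Phi_\xi\qquad\text{in }\Omega .
\end{equation}
Extend $u_\theta$ by $F$ on $\partial\Omega$. By \eqref{bdry}, the family $\{u_\theta\}$ is uniformly bounded, and it is equicontinuous at each boundary point.

In the interior we use a qualitative form of the argument in \cite[Section 2]{AL1}. For a compact set $Y\subset\Omega$ let
$$\omega(Y)=\lim_{t\to0}\sup\big\{|u_\theta(x)-u_\theta(y)|:\ 0<\theta\le3a,\ x,y\in Y,\ |x-y|\le t\big\}.$$
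The set $Y'=\bigcup_{x\in Y}\overline{B_x}$ is again a compact subset of $\Omega$. The functions $Mu_\theta$ are equicontinuous on $Y$, since $r$ is continuous and the $u_\theta$ are uniformly bounded. Also
$$|Su_\theta(x)-Su_\theta(y)|\le\max_{|z|\le1}\big|u_\theta(x+r(x)z)-u_\theta(y+r(y)z)\big| .$$
From $(1+\theta)u_\theta=\theta F+(1+a)Mu_\theta-aSu_\theta$ we deduce that $\omega(Y)\le a\,\omega(Y')$. As $\sup_Y\omega(Y)<\infty$ and $a<1$, it follows that $\omega\equiv0$.

By the Arzel\`a--Ascoli theorem, $\{u_\theta\}$ is relatively compact in $C(\overline\Omega)$. Each limit point as $\theta\to0$ solves \eqref{DP} with $f=F$. By uniqueness the whole family converges. The limit also satisfies \eqref{bdry}.

For a general $u_0\in C(\overline\Omega)$, take polynomials $F_j\to u_0$ uniformly. By Proposition \ref{comp}, the solutions with boundary values $F_j$ converge uniformly, and their limit solves \eqref{DP}. Finally, Lemma \ref{resolvent} gives
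$$\|L_\theta^{-1}(\theta u_0)-L_\theta^{-1}(\theta F_j)\|_\infty\le2\|u_0-F_j\|_\infty,$$
which proves (c).
\end{proof}

For part (d) we use two known facts. Let $1<p<\infty$ and let $u$ be bounded and upper semicontinuous. Suppose that $\Delta_p\varphi(x_0)\ge0$ whenever $\varphi\in C^2$ touches $u$ strictly from above at $x_0$ and $\nabla\varphi(x_0)\ne0$. Then $u$ is $p$-subharmonic (\cite{JLM}). Secondly, in a bounded domain a $p$-subharmonic function lies below any $p$-superharmonic function with the same finite boundary limits (\cite[Chapter 7]{HKM}). We follow the method of Barles and Souganidis \cite{BS}, with Proposition \ref{key} in place of their monotonicity hypothesis.

\begin{proof}[Proof of (d)]
By Proposition \ref{comp} and the comparison principle for $p$-harmonic functions, we may assume that $f=F$ is a polynomial. Let $u_n$ be the solution for the radius $r_n$, and put
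$$\overline u(x)=\limsup_{n\to\infty,\ y\to x}u_n(y),\qquad\underline u(x)=\liminf_{n\to\infty,\ y\to x}u_n(y).$$
The bound \eqref{bdry} does not depend on the radius. So $\overline u$ and $\underline u$ are bounded and attain the boundary values $F$ continuously. It suffices to show that $\overline u$ is $p$-subharmonic. Indeed, $\underline u$ is then $p$-superharmonic by symmetry, so $\overline u=\underline u$ is $p$-harmonic and the convergence is uniform.

Suppose that $\varphi$ touches $\overline u$ strictly from above at $x_0\in\Omega$, with $\nabla\varphi(x_0)\ne0$ and $\Delta_p\varphi(x_0)<0$. Below, $T$, $M$ and $B_x$ refer to $r_n$, and $n$ is large. By \eqref{taylor} there are $\rho,c_3>0$ such that $\overline B(x_0,4\rho)\subset\Omega$ and
$$c_3r_n^2\le\varphi-T\varphi\le3c_3r_n^2\qquad\text{in }B(x_0,3\rho).$$
Along a subsequence, $\varphi-u_n$ attains its minimum over $\overline B(x_0,4\rho)$ at points $x_n\to x_0$. Moreover, for some $\mu\in(0,1]$,
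$$w_n:=\varphi-u_n-(\varphi-u_n)(x_n)\ge\mu\qquad\text{for }\rho/2\le|x-x_0|\le4\rho .$$
Let $0\le\chi\le1$ be a Lipschitz function equal to $1$ in $B(x_0,\rho)$ and to $0$ outside $B(x_0,2\rho)$. Then $W_n=\chi w_n+1-\chi$ is nonnegative, bounded and continuous in $\Omega$. We check that it satisfies \eqref{ineq} with the $G$-moderate function $g=c_3r_n^2$.

If $|x-x_0|\le\rho/2$, then $W_n=w_n$ on $B_x$, and \eqref{ineq} follows from \eqref{diff}. If $\rho/2<|x-x_0|<3\rho$, then $W_n=\chi(x)w_n+1-\chi(x)+O(r_n(x))$ on $B_x$. So \eqref{diff} gives
$$|W_n-MW_n|\le aW_n^*+O(r_n)$$
at $x$. This is also true if $|x-x_0|\ge3\rho$, since then $W_n=1$ on $B_x$. In these last two cases $W_n^*(x)\ge\mu$, and $\tau\ge4a$, so \eqref{ineq} holds for large $n$.

Proposition \ref{key} now gives $c_3r_n(x_n)^2\le W_n(x_n)=0$, a contradiction. This completes the proof of Theorems \ref{T1} and \ref{T2}.
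\end{proof}

\section{Proof of Theorem \ref{T3}}

Now $\Omega$ is the unit ball and $\delta(x)=1-|x|$. We no longer assume \eqref{small}.

\begin{proof}[Proof of (a)]
Put $\gamma=a/(1+a)$, so that $0<\gamma<1/(d+2)$. The equation $Tu=u$ reads $Mu-u=\gamma(Su-u)$. We shall find a radius for which it is satisfied by $u=e^{-\beta\varphi}$, where
$$\varphi(x)=\Lambda|x|^2-\log(1-|x|^2),$$
$\Lambda$ is large and $\beta>0$ is small. This function is positive in $\Omega$ and vanishes on $\partial\Omega$.

For $x=\rho e_1$ write $t=1-\rho$ and $q=(1-\rho)/(1+\rho)$. Then $\varphi(x+ty)-\varphi(x)$ equals
$$\zeta_\rho(y)=\Lambda t(2\rho y_1+t|y|^2)-\log\big(1-(1-q)y_1-q|y|^2\big),$$
which also makes sense for $\rho=1$. For $0\le\rho\le1$ and $0<z<1$ define
\begin{equation}\label{Fdef}
J(\rho,z)=\fint_{B(0,z)}\zeta_\rho-\frac\gamma2\Big(\sup_{B(0,z)}\zeta_\rho+\inf_{B(0,z)}\zeta_\rho\Big).
\end{equation}
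The supremum is the value at $ze_1$. The infimum is the value at $-ze_1$ if $zt\le\rho$, and at the critical point $-(\rho/t)e_1$ otherwise. Hence $J$ and $\partial_zJ$ are continuous.

\textbf{Claim}: if $\Lambda$ is large, then for each $\rho\in[0,1]$ the function $J(\rho,\cdot)$ has exactly one zero, and $\partial_zJ<0$ there.

For a unit vector $\vartheta$, factor
$$1-(1-q)\vartheta_1h-qh^2=(1-b_+h)(1+b_-h),\qquad b_\pm\in[q,1],\quad b_+b_-=q,$$
and put
$$\mu_j=\frac d{d+2j}\fint_{S^{d-1}}\frac{b_+^{2j}+b_-^{2j}}{1+q^{2j}}\,d\vartheta .$$
If $q>0$ the integrand has the form $\cosh(j\psi)/\cosh(j\psi_0)$ with $|\psi|\le\psi_0$. If $q=0$ it is $|\vartheta_1|^{2j}$. So $\mu_j$ decreases to $0$. Also $b_+^2+b_-^2=(1-q)^2\vartheta_1^2+2q$, which gives $\mu_1\ge1/(d+2)>\gamma$. Expanding the logarithms, we find
\begin{equation}\label{series}
J(\rho,z)\ge\Lambda t^2\Big(\frac d{d+2}-\gamma\Big)z^2+\sum_{j\ge1}(1+q^{2j})(\mu_j-\gamma)\frac{z^{2j}}{2j},
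\end{equation}
with equality if $zt\le\rho$. Thus $J>0$ for small $z$. As $z\to1$, the mean and the infimum in \eqref{Fdef} stay bounded while the supremum does not, so $J\to-\infty$. It remains to show that $\partial_zJ<0$ at every zero.

Let $i$ be the last index with $\mu_i>\gamma$. The right-hand side of \eqref{series}, divided by $z^{2i}$, has a strictly negative derivative. This settles the zeros with $zt\le\rho$.

Suppose that $zt>\rho$, so that $t>1/2$, and put $\ell(z)=-z^{-2}\log(1-z^2)$. By \eqref{series}, $J\ge z^2(\Lambda-4\ell(z))/16$. At a zero we therefore have $\ell(z)\ge\Lambda/4$. The $z$-derivative of the mean in \eqref{Fdef} is at most $2\Lambda+d\,\ell(z)$. That of the supremum is at least $z/(1-z)$, and that of the infimum is $0$. So at a zero
$$\partial_zJ\le(8+d)\,\ell(z)-\frac{\gamma z}{2(1-z)} .$$
For large $\Lambda$ the inequality $\ell(z)\ge\Lambda/4$ forces $z$ to be so close to $1$ that this is negative. The claim is proved.

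Let $J_\beta$ be defined by \eqref{Fdef} with $(1-e^{-\beta\zeta_\rho})/\beta$ in place of $\zeta_\rho$, and let $J_0=J$. The extremal points do not change, so $J_\beta$ and $\partial_zJ_\beta$ are jointly continuous in $(\beta,\rho,z)$. By the claim, the implicit function theorem and the compactness of $[0,1]$, for small $\beta>0$ there is a continuous function $z:[0,1]\to(0,1)$ with $J_\beta(\rho,z(\rho))=0$. This says precisely that $u=e^{-\beta\varphi}$ satisfies $Tu=u$ for the radius $r(x)=z(|x|)\delta(x)$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $r=\epsilon\delta$, and let $X_0$ be the Banach space of functions $v\in C(\Omega)$ with finite norm $\sup|v|\,\delta^{-1/2}$. Write $x=|x|e$ with $|e|=1$. Then $\delta(x+r(x)y)\le\delta(x)(1-\epsilon\,e\cdot y)$ for $|y|\le1$. Moreover
$$\fint_{B(0,1)}(1+\epsilon y_1)^{1/2}dy\le1-\frac{\epsilon^2}{8(d+2)} .$$
Hence, whenever $u,v\in X$ and $u-v\in X_0$,
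$$\|Tu-Tv\|_{X_0}\le\kappa\|u-v\|_{X_0},\qquad\kappa=(1+a)\Big(1-\frac{\epsilon^2}{8(d+2)}\Big)+\sqrt2\,a .$$
Since $a<1/(20(d+2))$, we have $\kappa<1$ for $\epsilon$ close to $1$. Now consider
$$P(\beta)=(1+a)\fint_{B(0,1)}(1+\epsilon y_1)^\beta dy-\frac a2\big((1+\epsilon)^\beta+(1-\epsilon)^\beta\big)-1 .$$
We have $P(0)=0$ and $P(1/2)\le\kappa-1<0$, while
$$P'(0)=(1+a)\fint_{B(0,1)}\log(1+\epsilon y_1)\,dy-\frac a2\log(1-\epsilon^2)$$
tends to $+\infty$ as $\epsilon\to1$. So for $\epsilon$ close to $1$ there is $\beta\in(0,1/2)$ with $P(\beta)=0$.

Near the boundary $\delta(x+r(x)y)=\delta(x)(1-\epsilon\,e\cdot y)+O(\delta(x)^2)$. Therefore
$$T(\delta^\beta)-\delta^\beta=P(\beta)\delta^\beta+O(\delta^{\beta+1})=O(\delta^{\beta+1}),$$
and this function belongs to $X_0$. It follows that $v\mapsto T(\delta^\beta+v)-\delta^\beta$ is a contraction of $X_0$. If $v$ is its fixed point, then $u=\delta^\beta+v$ solves \eqref{DP} with $f=0$. It is not identically zero, because $\delta^\beta\notin X_0$.
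\end{proof}

\begin{thebibliography}{CIMW}

\bibitem[AL1]{AL1} \'A. Arroyo, J. G. Llorente, \emph{On the Dirichlet problem for solutions of a restricted nonlinear mean value property}, Differential Integral Equations 29 (2016), 151--166. arXiv:1411.4034.

\bibitem[AL2]{AL2} \'A. Arroyo, J. G. Llorente, \emph{A priori H\"older and Lipschitz regularity for generalized $p$-harmonious functions in metric measure spaces}, Nonlinear Anal. 168 (2018). arXiv:1702.07175.

\bibitem[AL3]{AL3} \'A. Arroyo, J. G. Llorente, \emph{$p$-harmonic functions by way of intrinsic mean value properties}, Adv. Calc. Var. 16 (2023). arXiv:2003.01210.

\bibitem[BS]{BS} G. Barles, P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem[B]{B} F. E. Browder, \emph{Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces}, Arch. Rational Mech. Anal. 24 (1967), 82--90.

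\bibitem[CIMW]{CIMW} E. W. Chandra, M. Ishiwata, R. Magnanini, H. Wadade, \emph{Variational $p$-harmonious functions: existence and convergence to $p$-harmonic functions}, arXiv:2101.02662.

\bibitem[H]{H} H. Hartikainen, \emph{A dynamic programming principle with continuous solutions related to the $p$-Laplacian, $1<p<\infty$}, arXiv:1504.08082.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[JLM]{JLM} P. Juutinen, P. Lindqvist, J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem[K]{K} O. D. Kellogg, \emph{Converses of Gauss' theorem on the arithmetic mean}, Trans. Amer. Math. Soc. 36 (1934), 227--242.

\bibitem[LGA]{LGA} E. Le Gruyer, J. C. Archer, \emph{Harmonious extensions}, SIAM J. Math. Anal. 29 (1998), 279--292.

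\bibitem[L]{L} M. Lewicka, \emph{Random Tug of War games for the $p$-Laplacian: $1<p<\infty$}, arXiv:1810.03413.

\bibitem[LY]{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[LPS]{LPS} H. Luiro, M. Parviainen, E. Saksman, \emph{On the existence and uniqueness of $p$-harmonious functions}, Differential Integral Equations 27 (2014), 201--216.

\bibitem[MPR1]{MPR1} J. J. Manfredi, M. Parviainen, J. D. Rossi, \emph{An asymptotic mean value characterization for $p$-harmonic functions}, Proc. Amer. Math. Soc. 138 (2010), 881--889.

\bibitem[MPR2]{MPR2} J. J. Manfredi, M. Parviainen, J. D. Rossi, \emph{On the definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 215--241.

\bibitem[PS]{PS} Y. Peres, S. Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

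\end{thebibliography}

\end{document}
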